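\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}
\def\gl{\gamma_{\mathrm{lin}}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\G{\mathcal G}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact Convergence Factors of Dirichlet--Neumann and Neumann--Neumann
Waveform Relaxation for Nonlinear Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dirichlet--Neumann and Neumann--Neumann waveform relaxation are standard ways to couple parabolic solvers across an interface. For linear problems on intervals and strips, they converge superlinearly at one value of the relaxation parameter. Whether this persists for general interfaces, variable coefficients and nonlinear equations, and what the rate is otherwise, has remained open. We settle both questions for semilinear equations with time-dependent, discontinuous coefficients on piecewise $C^1$ decompositions in dimension $d\ge2$. The worst-case error reduction after $k$ iterations lies between $\gl^k$ and $C_\eps(\gl+\eps)^k$, where $\gl$ is determined by linear problems on the tangent cones of the interface. Superlinear convergence survives curvature and nonlinearity. It is destroyed by corners and by jumps in the diffusivity, and the classical parameter can then cause divergence. For smooth interfaces, the upper bound also holds locally for quasilinear equations. The proof separates the linear part of the iteration from the nonlinear remainder, following a recent analysis of the parareal algorithm.
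\end{abstract}

\section{Introduction}

This work determines how fast substructuring waveform relaxation converges for nonlinear parabolic problems in general geometry. Let $T>0$ and let $\Omega\subset\R^d$ ($d\ge2$) be a bounded Lipschitz domain. It is split into disjoint Lipschitz open sets $\Omega_1,\Omega_2$, with $\overline\Omega=\overline\Omega_1\cup\overline\Omega_2$ and interface $\Gamma=\partial\Omega_1\cap\partial\Omega_2$. Given $u_0\in L^2(\Omega)$, let $u$ be the weak solution of
\begin{equation}\label{pde}
\left\{\begin{aligned}
\rho(x)\partial_tu-\nabla\cdot(A(x,t)\nabla u)&=f(x,t,u,\nabla u)&&\text{in }\Omega\times(0,T),\\
u|_{\partial\Omega}=0,\qquad u(0)&=u_0.
\end{aligned}\right.
\end{equation}
The coefficients may jump across $\Gamma$, as they do in conjugate heat transfer.

Dirichlet--Neumann waveform relaxation (DNWR) and Neumann--Neumann waveform relaxation (NNWR) were developed by Gander, Kwok and Mandal \cite{GKM16}. Each iteration solves the subdomain problems on the whole time window and then updates the interface values with a relaxation parameter $\theta$. The subdomains can therefore use separate codes and separate time grids \cite{MMB}. The efficiency of both methods depends strongly on $\theta$.

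Published analyses follow two routes. The first computes the symbol of the iteration. The algorithms are formulated in \cite{GKM16} for general domains and coefficients depending on $x$ and $t$. Superlinear convergence, at $\theta=1/2$ for DNWR and $\theta=1/4$ for NNWR, is proved for the heat equation on intervals and strips \cite{GKM16,GKM21}, and is observed numerically beyond these cases. For linear equations with different materials, optimized parameters and error bounds are given by Sana and Mandal \cite{SM} and by Birken, Gander, Kotarsky and Lu \cite{BGKL}; see \cite{BK} for a fully discrete analysis. This route gives precise rates, but needs separation of variables. The second route is variational. Engstr\"om and Hansen showed that both iterations are well defined on Lipschitz domains \cite{EH1}, and that a modified Dirichlet--Neumann method converges linearly for quasilinear equations \cite{EH2}. Their results give no rate for the original algorithms. We know of no published result that identifies the convergence factor, or decides superlinear convergence, for general curved or polygonal interfaces, even when $f=0$.

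Theorem \ref{thm:main} answers these questions for every $\theta$. It identifies the convergence factor, with matching lower and upper bounds, as a number $\gl$ that does not depend on $f$. Lemma \ref{lem:model} evaluates it for smooth interfaces and plane corners, and Corollary \ref{cor:DN} gives the optimal parameter of DNWR. Theorem \ref{thm:super} quantifies the superlinear case, and Theorem \ref{thm:quasi} treats quasilinear equations.

The strategy comes from the parareal analysis of Li, Lin, Wu and Zhou \cite{LLWZ}. They extract the linear part of a nonlinear iteration, estimate its powers sharply, and absorb the remainder through a convolution inequality in the iteration index. Two ingredients of their proof are missing here. There is no coarse step size to make the remainder small, so we use an exponential weight in time. Also, the linear part is not a function of a self-adjoint operator, so we bound its powers by freezing coefficients in a transmission problem with a complex contrast, in the manner of \cite{AV}. Exponential weights, and the role of high frequencies on finite windows, are classical in waveform relaxation for ordinary differential equations \cite{MN,JV}.

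Section \ref{sec:prelim} introduces the algorithms and $\gl$. Section \ref{sec:conv} contains the convergence theorems and Section \ref{sec:ex} gives examples. Throughout, $X^*$ is the antidual of $X$, and $D[a,b]$ is the closed disc having the real segment between $a$ and $b$ as a diameter. Linear operators act on complex spaces, and nonlinear maps on real elements. Constants $C$ may depend on the problem and on $\theta$, but not on the iteration index $k$, the initial guess, or the weight $\sigma$.

\section{Preliminaries}\label{sec:prelim}

Let $\partial_i=n_i\cdot A\nabla$ be the outward conormal derivative of $\Omega_i$ on $\Gamma$. Solving \eqref{pde} in $\Omega_i$ includes the initial condition and the condition on $\partial\Omega$.

\begin{algorithm}\label{alg}
Choose $\theta>0$ and $g^0$ on $\Gamma\times(0,T)$. For $k=0,1,\dots$, do one of the following.

\emph{DNWR.} Solve \eqref{pde} in $\Omega_1$ with $u_1^k=g^k$ on $\Gamma$, and then in $\Omega_2$ with $\partial_2u_2^k=-\partial_1u_1^k$. Set $g^{k+1}=(1-\theta)g^k+\theta u_2^k|_\Gamma$.

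\emph{NNWR.} For $i=1,2$, solve \eqref{pde} in $\Omega_i$ with $u_i^k=g^k$ on $\Gamma$. Let $\psi_i^k$ solve \eqref{pde} in $\Omega_i$ with $f=0$, $u_0=0$ and $\partial_i\psi_i^k=\partial_1u_1^k+\partial_2u_2^k$. Set $g^{k+1}=g^k-\theta(\psi_1^k+\psi_2^k)|_\Gamma$.
\end{algorithm}

We measure errors in the natural Hilbert space of traces,
\[
Z_T=H^{1/4}(0,T;L^2(\Gamma))\cap L^2(0,T;H^{1/2}_{00}(\Gamma)),\qquad
W_k=\sup_{g^0\in Z_T,\ g^0\ne u|_\Gamma}\frac{\|g^k-u\|_{Z_T}}{\|g^0-u\|_{Z_T}}.
\]
Convergence is called superlinear if $W_k^{1/k}\to0$. Except in Theorem \ref{thm:quasi}, the next two assumptions are in force.

\begin{assumption}
The restrictions $\rho_i,A_i$ of $\rho,A$ to $\Omega_i$ extend continuously to $\overline\Omega_i\times[0,T]$, where $\rho_i>0$ and $A_i$ is real, symmetric and positive definite. The function $f$ is measurable and uniformly Lipschitz in its last two arguments, and $f(\cdot,\cdot,0,0)\in L^2$.
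\end{assumption}

\begin{assumption}\label{ass:geo}
Near each $x_0\in\Gamma$ there is a $C^1$ diffeomorphism $\Psi$, with $\Psi(x_0)=0$ and $D\Psi(x_0)=I$, that maps $\Omega,\Omega_1,\Omega_2$ locally onto open cones $G,G_1,G_2$. Each cone is a rotated Lipschitz epigraph, except that $G$ may be $\R^d$.
\end{assumption}

This covers $C^1$ interfaces inside $\Omega$, curvilinear polygons and Lipschitz polyhedra. Let $V_i$ consist of the functions in $H^1(\Omega_i)$ that vanish on $\partial\Omega_i\setminus\Gamma$. A function in $V_1$ extends to $H_0^1(\Omega)$: extend it by zero to $\R^d\setminus\overline\Omega_2$ and apply Stein's extension operator \cite{St}. This map is bounded in both $L^2$ and $H^1$. The same holds for $V_2$ and on the cones, so the two sides of an interface induce equivalent trace norms.

We use the following construction twice. Let $\tr:X_i\to Z$ ($i=1,2$) be bounded surjections of Hilbert spaces with kernels $X_i^0$. Let $b_i$ be bounded sesquilinear forms whose operators $B_i$ are isomorphisms $X_i\to X_i^*$ and $X_i^0\to(X_i^0)^*$. Let $E_i\eta$ be the element with trace $\eta$ such that $b_i(E_i\eta,\cdot)=0$ on $X_i^0$, and put $E=(E_1,E_2)$. Let $X$ be the space of pairs $(v_1,v_2)$ with equal traces. Define $S_i:Z\to Z^*$, $Q:Z\to Z$ and $L_\lambda:X\to X^*$ by
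\begin{equation}\label{schur}
B_iE_i=\tr^*S_i,\qquad Q=S_2^{-1}S_1,\qquad
\langle L_\lambda v,w\rangle=b_1(v_1,w_1)-\lambda b_2(v_2,w_2).
\end{equation}
The Dirichlet-to-Neumann map $S_i$ has the inverse $\tr B_i^{-1}\tr^*$.

The \emph{tangent model} $\G$ at $(x_0,t_0)\in\Gamma\times[0,T]$ consists of the cones $G_i$ and the constants $\rho_i(x_0)$, $A_i(x_0,t_0)$. For $s\notin(-\infty,0]$, the forms
\[
\int_{G_i}\big(s\rho_iv\bar w+A_i\nabla v\cdot\nabla\bar w\big)\,dx
\]
become coercive after multiplication by $e^{-\mathrm i\arg(s)/2}$. Thus \eqref{schur}, with $X=H_0^1(G)$, defines holomorphic families $Q_\G(s)$ and $L_\lambda^\G(s)$. By dilation, $Q_\G(rs)$ is similar to $Q_\G(s)$ for $r>0$. The operator $Q_\G(1)$ is self-adjoint for the inner product $\langle S_2\cdot,\cdot\rangle$. Its Rayleigh quotient is the ratio of the minimal energies of extensions into $G_1$ and $G_2$. Set
\begin{equation}\label{gamma}
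\Sigma(\G)=\bigcup_{\re s\ge0,\ s\ne0}\spec Q_\G(s),\qquad
\Sigma=\bigcup_\G\Sigma(\G),\qquad \gl=\sup_{\lambda\in\Sigma}|p(\lambda)|,
\end{equation}
where the second union runs over all tangent models and
\[
p(\lambda)=1-\theta(1+\lambda)\ \text{ for DNWR},\qquad
p(\lambda)=1-\theta(2+\lambda+\lambda^{-1})\ \text{ for NNWR}.
\]
A model is \emph{flat} if $G_1,G_2$ are complementary half-spaces. It is \emph{matched with ratio $\mu$} if $A_2$ is a multiple of $I$, $A_1=\mu A_2$ and $\rho_1=\mu\rho_2$. The next lemma is proved in Appendix \ref{app:model}.

\begin{lemma}\label{lem:model}
{\rm(i)} Let $\G$ be flat with unit normal $n$. For $0\ne\xi\perp n$ put
\[
a_i=n\cdot A_in,\quad c_i(\xi)=a_i\,\xi\cdot A_i\xi-(n\cdot A_i\xi)^2,\quad
q(\xi)=\sqrt{\frac{c_1(\xi)}{c_2(\xi)}},\quad q_\infty=\sqrt{\frac{a_1\rho_1}{a_2\rho_2}}.
\]
Then $q(\xi),q_\infty\in\spec Q_\G(1)$, and
\[
\Sigma(\G)=\bigcup_\xi\big\{\lambda:\re\lambda>0,\ \lambda^2\in D[q(\xi)^2,q_\infty^2]\big\}
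\subset\bigcup_\xi D[q(\xi),q_\infty].
\]
{\rm(ii)} If $d=2$, then $\Sigma(\G)\subset\spec Q_\G(1)\cup\bigcup\Sigma(\G')$, where $\G'$ runs over the flat models along the one or two interface rays of $\G$.

{\rm(iii)} Let $d=2$, let $\G$ be matched with ratio $\mu$, and let $G_i$ have opening $\alpha_i$. Then $\Sigma(\G)=\mu J$. The closed interval $J$ has the endpoints $\alpha_1/\alpha_2$ and $\alpha_2/\alpha_1$ if $G=\R^2$, and the endpoints $1$ and $\alpha_2/\alpha_1$ otherwise.
\end{lemma}

We now give the weak form of Algorithm \ref{alg}, in terms of the errors multiplied by $e^{-\sigma t}$, $\sigma\ge1$. Extend $A$ continuously to $t\in\R$, constant in $t$ for $t\le0$ and for $t\ge T$. On $X_i=H^{1/2}(\R;L^2(\Omega_i))\cap L^2(\R;V_i)$ define
\begin{align*}
\|v\|_\sigma^2&=\iint\big(|\sigma+\mathrm i\tau||\hat v|^2+|\nabla\hat v|^2\big)\,dx\,d\tau,\\
b_i(v,w)&=\iint\rho\,(\sigma+\mathrm i\tau)\hat v\overline{\hat w}\,dx\,d\tau+\iint A\nabla v\cdot\nabla\bar w\,dx\,dt,
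\end{align*}
where the hat is the unitary Fourier transform in $t$. The trace maps $X_i$ boundedly onto $Z=H^{1/4}(\R;L^2(\Gamma))\cap L^2(\R;H_{00}^{1/2}(\Gamma))$ \cite{Co,EH2}. We give $Z$ the quotient norm from $X_2$. By the extension above, it is equivalent to the one from $X_1$, uniformly in $\sigma$. All induced norms are written $\|\cdot\|_\sigma$. Extension by zero is bounded from $Z_T$ to $Z$, since $1/4<1/2$. Hence
\begin{equation}\label{weight}
\|1_{(0,T)}e^{-\sigma t}\zeta\|_\sigma\le e^{C\sigma}\|\zeta\|_{Z_T},\qquad
\|e^{\sigma t}\eta\|_{Z_T}\le e^{C\sigma}\|\eta\|_\sigma\qquad(\zeta\in Z_T,\ \eta\in Z).
\end{equation}
Note that $\|v\|_{L^2}\le\sigma^{-1/2}\|v\|_\sigma$. A real, bounded, Lipschitz function $\chi(x,t)$ therefore satisfies $\|\chi v\|_\sigma\le C_\chi\|v\|_\sigma$ and
\begin{equation}\label{comm}
\begin{aligned}
|b_i(\chi v,w)-b_i(v,\chi w)|
&=\Big|\iint\rho\,\partial_t\chi\,v\bar w+vA\nabla\chi\cdot\nabla\bar w-\bar wA\nabla v\cdot\nabla\chi\Big|\\
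&\le C_\chi\sigma^{-1/2}\|v\|_\sigma\|w\|_\sigma .
\end{aligned}
\end{equation}
Put $N_i(v)=1_{(0,T)}e^{-\sigma t}[f(x,t,u+e^{\sigma t}v,\nabla u+e^{\sigma t}\nabla v)-f(x,t,u,\nabla u)]$, regarded as an element of $X_i^*$. Then $N_i(0)=0$ and
\begin{equation}\label{lip}
\|N_i(v)-N_i(w)\|_\sigma\le C\sigma^{-1/2}\|v-w\|_\sigma .
\end{equation}
A weighted subdomain error $v$, its trace $\eta$ and its conormal derivative $\phi\in Z^*$ are related by
\begin{equation}\label{sub}
B_iv-N_i(v)=\tr^*\phi,\qquad \tr v=\eta.
\end{equation}

\begin{lemma}\label{lem:sub}
There is $\sigma_0\ge1$ such that the following holds for $\sigma\ge\sigma_0$. The construction \eqref{schur} applies, and $E_i,S_i,S_i^{-1}$ are bounded uniformly in $\sigma$. Problem \eqref{sub} is uniquely solvable if either $\eta$ or $\phi$ is given, and so defines a bijection $\mathcal S_i:\eta\mapsto\phi$. The maps $\mathcal S_i-S_i$ and $\mathcal S_i^{-1}-S_i^{-1}$ vanish at $0$ and have Lipschitz constants at most $C\sigma^{-1/2}$. Moreover,
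\begin{equation}\label{defect}
\|\mathcal S_i\eta-S_i\eta\|_\sigma\le C\|N_i(E_i\eta)\|_\sigma .
\end{equation}
\end{lemma}
\begin{proof}
We use Kaplan's test function \cite{Ka}. The Fourier multiplier $\mathcal H=\mathrm i\operatorname{sgn}\tau$ is an isometry of $X_i$ and of $X_i^0$. For a small fixed $\delta\in(0,1)$,
\[
\re b_i(v,v+\delta\mathcal Hv)\ge\iint\rho(\sigma+\delta|\tau|)|\hat v|^2+(c-C\delta)\|\nabla v\|_{L^2}^2\ge c'\|v\|_\sigma^2 .
\]
By the Lax--Milgram lemma, $B_i$ has uniformly bounded inverses $B_i^{-1}$ on $X_i$ and $D_i$ on $X_i^0$. The two problems read
\[
v=E_i\eta+D_iN_i(v)\qquad\text{and}\qquad v=B_i^{-1}(\tr^*\phi+N_i(v)).
\]
By \eqref{lip}, the right-hand sides are contractions with constant $1/2$ for large $\sigma$. So $v$ exists, is unique, and depends Lipschitz continuously on the data. The Lipschitz bounds follow from \eqref{lip} and
\[
\tr^*(\mathcal S_i\eta-S_i\eta)=(B_iD_i-I)N_i(v),\qquad
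\mathcal S_i^{-1}\phi-S_i^{-1}\phi=\tr B_i^{-1}N_i(v).
\]
In the first problem, $\|N_i(v)\|_\sigma\le\|N_i(E_i\eta)\|_\sigma+\frac12\|N_i(v)\|_\sigma$, which gives \eqref{defect}.
\end{proof}

These solutions are causal. Indeed, suppose that two data agree for $t<t_0$. There the difference of the solutions has homogeneous boundary data and a time derivative in $L^2$ with values in the dual space. For $\sigma_0$ large, the usual energy estimate shows that it vanishes. In particular, data vanishing for $t<0$ give solutions vanishing for $t<0$. On $(0,T)$, the function $u+e^{\sigma t}v$ is then the weak solution of the subdomain problem. By Gronwall's inequality it does not depend on $\sigma$.

\section{Convergence of the waveform relaxation algorithms}\label{sec:conv}

From now on $\sigma\ge\sigma_0$, and $Q$, $L_\lambda$ denote the space-time operators. Let $\eta^0=1_{(0,T)}e^{-\sigma t}(g^0-u)$. Since $u$ satisfies the transmission conditions, $g^k-u=e^{\sigma t}\eta^k$ on $(0,T)$, where $\eta^{k+1}=\Phi(\eta^k)$ and
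\[
\Phi(\eta)=\begin{cases}(1-\theta)\eta+\theta\,\mathcal S_2^{-1}(-\mathcal S_1\eta)&\text{for DNWR},\\
\eta-\theta(S_1^{-1}+S_2^{-1})(\mathcal S_1\eta+\mathcal S_2\eta)&\text{for NNWR}.\end{cases}
\]
As in \cite{LLWZ}, we split off the linear part by setting $\Res(\eta)=\Phi(\eta)-p(Q)\eta$.

\begin{lemma}\label{lem:rec}
The map $\Phi$ is Lipschitz, $\|\Res(\eta)\|_\sigma\le C\sigma^{-1/2}\|\eta\|_\sigma$, and
\begin{equation}\label{rec}
\eta^k=p(Q)^k\eta^0+\sum_{j=0}^{k-1}p(Q)^j\Res(\eta^{k-1-j}).
\end{equation}
\end{lemma}
\begin{proof}
Replacing $\mathcal S_i$ by $S_i$ turns $\Phi$ into $p(Q)$, so the first two claims follow from Lemma \ref{lem:sub}. The identity follows by induction.
\end{proof}

\subsection{Preliminary technical estimates}

The first estimate controls the powers in \eqref{rec}. Its constant is independent of $\sigma$, which will let us absorb the remainder. The proof is in Appendix \ref{app:power}.

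\begin{theorem}\label{thm:power}
For each $\eps>0$ there are $C_\eps$ and $\sigma_\eps$ such that
\[
\|p(Q)^k\|_\sigma\le C_\eps(\gl+\eps)^k\qquad\text{for all }k\ge0,\ \sigma\ge\sigma_\eps.
\]
\end{theorem}

For the lower bound we need approximate eigenfunctions that live on short time intervals.

\begin{lemma}\label{lem:mode}
Fix $\sigma$ and a tangent model $\G$. There is $\lambda\in\Sigma(\G)$ maximizing $|p|$ on $\Sigma(\G)$, and there are $v_n\in X$ supported in time intervals $I_n\subset(0,T)$, such that
\[
\|v_n\|_\sigma\to1,\qquad\|L_\lambda v_n\|_\sigma\to0,\qquad|I_n|\to0.
\]
\end{lemma}
\begin{proof}
The spectral radius of a holomorphic operator function is subharmonic \cite{Ve}. That of $p(Q_\G(e^z))$, $|\im z|<\pi$, does not depend on $\re z$. It is therefore a convex function of $\im z$, and it is even by conjugation. So the maximum of $|p|$ on $\Sigma(\G)$ is attained on $\spec Q_\G(\mathrm i)$. By the maximum principle it is attained at a boundary point $\lambda\neq0$ of this spectrum, which is an approximate eigenvalue.

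Let $\G$ be the model at $(x_0,t_0)$, and let $\delta>0$. By Lemma \ref{lem:schur} and density, there is $w\in C_c^\infty(G)$ with $\|w\|_{H^1}=1$ and $\|L_\lambda^\G(\mathrm i)w\|_{H^{-1}}\le\delta$. Take $\psi\in C_c^\infty((0,T)\cap(t_0-\delta,t_0+\delta))$ with $\|\psi\|_{L^2}=1$. For small $h>0$ set
\[
v(x,t)=\psi_h(t)\,w_h(\Psi(x)),\qquad\psi_h(t)=e^{\mathrm it/h^2}\psi(t),\qquad w_h(y)=h^{1-d/2}w(y/h).
\]
Since $\hat\psi_h(\tau)=\hat\psi(\tau-h^{-2})$, we have $\|v\|_\sigma\to1$ and $h^{-1}\|\psi_h\|_{H^{-1/2}}\to1$ as $h\to0$.

Let $z\in X$ with $\|z\|_\sigma\le1$. Multiply it by a fixed spatial cutoff equal to one near $x_0$, and transport it to $G$. Freezing the coefficients changes $\langle L_\lambda v,z\rangle$ by at most $C\omega(\delta)+o(1)$, where $\omega$ is a modulus of continuity of $A$ in $t$. Also, $(\partial_t+\sigma)v=\mathrm ih^{-2}v+O(h)$ in $L^2$. The frozen form thus equals
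\[
\langle L_\lambda^\G(\mathrm ih^{-2})w_h,z_h\rangle+O(h),\qquad z_h=\int\overline{\psi_h(t)}\,z(t)\,dt.
\]
For small $h$ we have $h^{-1}\|z_h\|_{L^2}+\|\nabla z_h\|_{L^2}\le C$, with $C$ independent of $\delta$. By dilation, the bracket is at most $C\delta$ in modulus. Now take $\delta=1/n$, and then $h$ small enough.
\end{proof}

\subsection{Error estimates}

We can now prove the main result. It requires no smallness of $T$, $f$ or the initial error.

\begin{theorem}\label{thm:main}
For DNWR and NNWR, every $\theta>0$ and every $\eps>0$, there is $C_\eps$ such that
\[
\gl^k\le W_k\le C_\eps(\gl+\eps)^k\qquad\text{for all }k\ge1.
\]
In particular, $\lim_{k\to\infty}W_k^{1/k}=\gl<\infty$.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Let $\beta=\gl+\eps/2$ and $x_k=\|\eta^k\|_\sigma$. For large $\sigma$, Lemma \ref{lem:rec} and Theorem \ref{thm:power} give
\[
x_k\le C_{\eps/2}\,\beta^kx_0+CC_{\eps/2}\,\sigma^{-1/2}\sum_{j=0}^{k-1}\beta^jx_{k-1-j}.
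\]
Fix $\sigma$ so large that $CC_{\eps/2}\sigma^{-1/2}\le\eps/2$. Lemma \ref{lem:conv} yields $x_k\le C_{\eps/2}(\gl+\eps)^kx_0$, and \eqref{weight} gives the claim.

\emph{Lower bound.} Fix $\sigma=\sigma_0$ and a model $\G$. Take $\lambda,v_n$ from Lemma \ref{lem:mode}, and put $\eta_n=\tr v_n$. By Lemma \ref{lem:schur}, $v_n-E\eta_n\to0$ and $(Q-\lambda)\eta_n\to0$. Hence $\|\eta_n\|_\sigma$ is bounded above and away from zero.

Let $c\in\C$. The function $N_i(\re(cv_n))$ is bounded in $L^2$ and supported in $I_n$. Since $H^{1/2}(\R;L^2)\subset L^4(\R;L^2)$, its norm in $X_i^*$ is $O(|I_n|^{1/4})$. By \eqref{lip} and \eqref{defect},
\[
\mathcal S_i(\re(c\eta_n))=S_i\re(c\eta_n)+o(1).
\]
The operators $S_i$ commute with conjugation. Applying the last relation also to $-\lambda c$ gives $-\mathcal S_1(\re(c\eta_n))=\mathcal S_2(\re(-\lambda c\eta_n))+o(1)$. As $\mathcal S_2^{-1}$ is Lipschitz, both algorithms satisfy $\Phi(\re(c\eta_n))=\re(c\,p(\lambda)\eta_n)+o(1)$. As $\Phi$ is Lipschitz, induction gives, for each fixed $k$,
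\[
\Phi^k(\re(c\eta_n))=\re(c\,p(\lambda)^k\eta_n)+o(1).
\]
Put $\zeta_n=e^{\sigma t}\eta_n$. By \eqref{weight}, $\|\zeta_n\|_{Z_T}$ is bounded above and away from zero, and $W_k<\infty$. Use $\re\zeta_n$ and $\im\zeta_n$ as initial errors, that is, $c=1$ and $c=-\mathrm i$. Adding the squared norms, we obtain
\[
|p(\lambda)|^{2k}\|\zeta_n\|_{Z_T}^2\le W_k^2\|\zeta_n\|_{Z_T}^2+o(1).
\]
Thus $|p(\lambda)|^k\le W_k$. Taking the supremum over $\G$ completes the proof.
\end{proof}

For DNWR the factor often reduces to two stationary quantities. Let $\lambda_-$ and $\lambda_+$ be the infimum and the supremum of $\bigcup_\G\spec Q_\G(1)$.

\begin{corollary}\label{cor:DN}
Let $d=2$, or let $\Gamma$ be a $C^1$ hypersurface contained in $\Omega$. Then DNWR has the factor
\[
\gl=\max\{|1-\theta(1+\lambda_-)|,\ |1-\theta(1+\lambda_+)|\}.
\]
Hence $W_k\to0$ if and only if $\theta<2/(1+\lambda_+)$. The optimal parameter and its factor are
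\[
\theta_*=\frac2{2+\lambda_-+\lambda_+},\qquad\gamma_*=\frac{\lambda_+-\lambda_-}{2+\lambda_-+\lambda_+}.
\]
Convergence is superlinear if and only if $\lambda_-=\lambda_+$ and $\theta=\theta_*$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:model}(i), $\Sigma(\G)\subset D[\lambda_-,\lambda_+]$ for every flat tangent model. The models $\G'$ in Lemma \ref{lem:model}(ii) are limits of flat tangent models at neighboring points. So their numbers $q(\xi),q_\infty$ also lie in $[\lambda_-,\lambda_+]$. Therefore $\Sigma\subset D[\lambda_-,\lambda_+]$, while $\lambda_\pm\in\overline\Sigma$. A real affine function attains its maximum modulus on this disc at $\lambda_-$ or $\lambda_+$. The rest follows from Theorem \ref{thm:main}.
\end{proof}

With slightly more regularity, the superlinear decay can be quantified.

\begin{theorem}\label{thm:super}
Let $\Gamma$ be a $C^2$ hypersurface contained in $\Omega$, and let $\rho_i,A_i$ be Lipschitz in $x$, uniformly in $t$. Suppose that all tangent models are matched with the same ratio $\mu$, and that $p(\mu)=0$. Then $W_k\le(C/k)^{k/2}$ for all $k\ge1$.
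\end{theorem}
\begin{proof}
Let $\mathsf d$ be the distance to $\Gamma$, and let $v_1=E_1\eta$. Then $\mathsf dv_1\in X_1^0$, and $b_1(v_1,\mathsf dw)=0$ for $w\in X_1^0$. By \eqref{comm} and the invertibility of $B_1$ on $X_1^0$,
\begin{equation}\label{layer}
\|\mathsf dv_1\|_\sigma+\|\mathsf d\nabla v_1\|_{L^2}\le C\sigma^{-1/2}\|\eta\|_\sigma.
\end{equation}
Let $R$ be the reflection along normals in a tubular neighborhood of $\Gamma$. It is of class $C^1$, and $DR$ is orthogonal up to $O(\mathsf d)$. Let $\chi(x)$ be a cutoff supported in this neighborhood and equal to one near $\Gamma$. Put $v_2=(\chi v_1)\circ R$, so that $v=(v_1,v_2)\in X$.

The coefficients of $\mu b_2$, pulled back by $R$, differ from those of $b_1$ by $O(\mathsf d)$. So \eqref{layer} and \eqref{comm} give, for $w\in X$,
\[
|\mu b_2(v_2,w_2)-b_1(v_1,\chi\,(w_2\circ R))|\le C\sigma^{-1/2}\|\eta\|_\sigma\|w\|_\sigma .
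\]
The second form equals $b_1(v_1,w_1)$, since the two test functions have the same trace. Thus $\|L_\mu v\|_\sigma\le C\sigma^{-1/2}\|\eta\|_\sigma$, and Lemma \ref{lem:schur} gives $\|Q-\mu\|_\sigma\le C\sigma^{-1/2}$. As $p(\mu)=0$ and $Q^{\pm1}$ are uniformly bounded, Lemma \ref{lem:rec} yields $\|\Phi(\eta)\|_\sigma\le C\sigma^{-1/2}\|\eta\|_\sigma$. By \eqref{weight}, $W_k\le e^{C\sigma}(C\sigma^{-1/2})^k$. Choose $\sigma=\sigma_0k$.
\end{proof}

Finally, we let the material parameters depend on the solution:
\begin{equation}\label{quasi}
\rho_i(x,t,u)\partial_tu-\nabla\cdot(A_i(x,t,u)\nabla u)=f_i(x,t,u,\nabla u)\quad\text{in }\Omega_i\times(0,T),
\end{equation}
with $u$ and the conormal flux continuous across $\Gamma$. Fix $\alpha\in(0,1)$. Write $C^\beta$ for the parabolic H\"older class $C^{\beta,\beta/2}$, and $\mathring C^\beta$ for its elements that remain in this class when extended by zero to $t<0$. Let $Y=\mathring C^{2+\alpha}(\Gamma\times[0,T])$.

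We use Solonnikov's theorem \cite[Ch.~IV, \S5 and Ch.~VII, \S10]{LSU}. Consider a linear second-order parabolic system with $C^\alpha$ coefficients on a smooth bounded domain. On each boundary component, let the boundary conditions have orders $m_j\le1$ and coefficients in $C^{2+\alpha-m_j}$, and satisfy the complementing condition. Then the problem defines an isomorphism $\mathring C^{2+\alpha}\to\mathring C^\alpha\times\prod_j\mathring C^{2+\alpha-m_j}$ on every finite time interval. In particular, its inverse is causal.

\begin{theorem}\label{thm:quasi}
Let $\Gamma$ and $\partial\Omega$ be smooth and disjoint. Let $\rho_i,A_i,f_i$ be smooth, with $\rho_i>0$ and $A_i$ symmetric positive definite. Let $u$ solve \eqref{quasi} and be of class $C^{2+\alpha}$ on each $\overline\Omega_i\times[0,T]$. Define $\gl$ for DNWR by \eqref{gamma}, with the coefficients evaluated along $u$. If $\eps>0$ and $\gl+\eps<1$, there are $C_\eps,\delta>0$ such that, whenever $\|g^0-u\|_Y\le\delta$, all iterates exist and
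\[
\|g^k-u\|_Y\le C_\eps(\gl+\eps)^k\|g^0-u\|_Y .
\]
\end{theorem}
\begin{proof}
Let $e\in\mathring C^{2+\alpha}$ vanish on $\partial\Omega$. The residual of $u+e$ in \eqref{quasi} and the change in the conormal flux are smooth functions of $e$, with values in $\mathring C^\alpha$ and $\mathring C^{1+\alpha}$. Their derivatives $\mathcal P_i,\mathcal F_i$ at $e=0$ have the principal parts $\rho_i\partial_t-A_i:\nabla^2$ and $n_i\cdot A_i\nabla$. In this proof, $E_i$ and $D_i$ solve the Dirichlet problem for $\mathcal P_i$ with interface data and interior data, respectively. Put $S_i=\mathcal F_iE_i$ and $Q=S_2^{-1}S_1$. By Solonnikov's theorem, the $S_i$ are invertible. By the inverse function theorem, one DNWR step is defined near $0\in Y$, and $\eta^k=g^k-u$ satisfies
\begin{equation}\label{quad}
\eta^{k+1}=p(Q)\eta^k+\Res(\eta^k),\qquad\|\Res(\eta)\|_Y\le C\|\eta\|_Y^2 .
\end{equation}

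We claim that $\spec Q\subset\Sigma$. Let $\lambda\notin\Sigma\cup\{0\}$. Define $E_i^c,S_i^c$ as above, but on thin collars on the two sides of $\Gamma$, with zero values on their far boundaries. Reflecting one collar onto the other turns the problem
\[
\mathcal P_iv_i=0,\qquad v_1=v_2\quad\text{and}\quad\mathcal F_1v_1-\lambda\mathcal F_2v_2=\phi\quad\text{on }\Gamma
\]
into a boundary value problem for a diagonal system. Its complementing condition requires that the ratio of the symbols \eqref{symbol} differ from $\lambda$ for $\re s\ge0$, $(s,\xi)\ne0$. This holds because $\lambda\notin\Sigma$. So $S_1^c-\lambda S_2^c$ is invertible.

Let $\chi(x)$ be a cutoff supported in the collars and equal to one near $\Gamma$. Then $E_i=\chi E_i^c-D_i[\mathcal P_i,\chi]E_i^c$, and hence
\[
S_1-\lambda S_2=(S_1^c-\lambda S_2^c)(I+K),\qquad K=\textstyle\sum_iK_i[\mathcal P_i,\chi]E_i^c,
\]
with bounded causal operators $K_i:\mathring C^\alpha\to Y$. The commutators have order one, so $K$ is compact. If $v$ vanishes for $t\le t_0$, the $C^\alpha$ norms of $v$ and $\nabla v$ on $(0,t_0+\tau)$ are at most $C\tau^{1/2}\|v\|_{C^{2+\alpha}}$. So if $\eta=-K\eta$ vanishes for $t\le t_0$, then $\|\eta\|\le C\tau^{1/2}\|\eta\|$ in the quotient norm of restrictions to $(0,t_0+\tau)$. Starting from $t_0=0$, finitely many steps with a small fixed $\tau$ give $\eta=0$. Thus $I+K$ is invertible, which proves the claim.

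By the spectral radius formula, $\|p(Q)^k\|_Y\le C_\eps(\gl+\eps/2)^k$. Suppose that the asserted bound holds for all indices below $k$. These errors are at most $C_\eps\delta$, so \eqref{quad} gives $\|\Res(\eta^j)\|_Y\le CC_\eps\delta\|\eta^j\|_Y$ for $j<k$. If $CC_\eps^2\delta\le\eps/2$, then \eqref{rec} and Lemma \ref{lem:conv} give the bound for $k$.
\end{proof}

\section{Examples}\label{sec:ex}

All values in this section follow in closed form from Lemma \ref{lem:model} and the results of Section \ref{sec:conv}.

\emph{One material.} Let $\rho,A$ be continuous across a $C^1$ interface contained in $\Omega$. Then $\Sigma=\{1\}$, and the factors are $|1-2\theta|$ for DNWR and $|1-4\theta|$ for NNWR. So the parameters of \cite{GKM16} give superlinear convergence for all such interfaces, coefficients and nonlinearities. By Theorem \ref{thm:quasi}, DNWR with $\theta=1/2$ also converges locally faster than any prescribed linear rate in the smooth quasilinear case.

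\emph{Two materials.} For the same interfaces, let $\rho_i$ and $A_i=a_iI$ be constant. The numbers $\lambda_\pm$ are $a_1/a_2$ and $q_\infty$, in some order. They agree exactly when the diffusivities $a_i/\rho_i$ agree, and otherwise no parameter gives superlinear convergence. A one-dimensional analysis suggests $\theta=1/(1+q_\infty)$ for DNWR. For $d\ge2$ this choice has the factor $|a_1/a_2-q_\infty|/(1+q_\infty)$. If $\rho_1=\rho_2$ and $a_1=9a_2$, that factor is $3/2$, whereas $\theta_*=1/7$ gives $3/7$.

\emph{Corners.} Let $d=2$, $\rho=1$ and $A=I$. Superlinear convergence is possible exactly when $\Gamma$ has no corner and bisects the angle of $\Omega$ wherever it meets $\partial\Omega$. The table lists the factors for three decompositions.
\begin{center}
\begin{tabular}{lcccc}
\toprule
&$\Sigma$&DNWR, $\theta=\frac12$&$(\theta_*,\gamma_*)$&NNWR, $\theta=\frac14$\\
\midrule
L-shape&$[1,2]$&$1/2$&$(2/5,\,1/5)$&$1/8$\\
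Square inclusion&$[1/3,3]$&$1$&$(3/8,\,1/2)$&$1/3$\\
Equilateral triangular inclusion&$[1/5,5]$&$2$&$(5/18,\,2/3)$&$4/5$\\
\bottomrule
\end{tabular}
\end{center}
The L-shape consists of $\Omega_1=(0,1)^2$ and $\Omega_2=(-1,0)\times(-1,1)$. For the triangle, DNWR with the classical parameter has $W_k\ge2^k$ on every time window, however short.

\section{Conclusion}

The convergence factors of DNWR and NNWR for semilinear parabolic equations equal those of linear tangent models at the interface. This decides when the superlinear convergence of the model problems carries over, and it yields the optimal DNWR parameter for smooth interfaces and for plane polygons. The constants depend on $T$, and the quasilinear result is a local upper bound only. At three-dimensional edges and vertices Theorem \ref{thm:main} applies, but we have not evaluated $\Sigma(\G)$ there. Discretization and decompositions with cross points are not treated.

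\appendix

\section{Proof of Lemma \ref{lem:model}}\label{app:model}

(i) The function $e^{\mathrm i\xi\cdot x+\kappa n\cdot x}$ solves the model equation in $G_i$ if and only if $(a_i\kappa+\mathrm i\,n\cdot A_i\xi)^2=a_i\rho_is+c_i(\xi)$. The bracket is the symbol of $n\cdot A_i\nabla$. Choosing the decaying solution, we see that $S_i(s)$ is the Fourier multiplier
\begin{equation}\label{symbol}
\sqrt{a_i\rho_is+c_i(\xi)} .
\end{equation}
So $\spec Q_\G(s)$ is the closure of the range of the ratio $\lambda$ of the two symbols. It contains the limits $q(\xi)$ and $q_\infty$. We have $\re\lambda>0$ and
\[
\lambda^2=\frac{q_\infty^2z+q(\xi)^2}{z+1},\qquad z=\frac{a_2\rho_2s}{c_2(\xi)}.
\]
This M\"obius map sends the closed right half-plane, with $\infty$, onto $D[q(\xi)^2,q_\infty^2]$. That proves the formula for $\Sigma(\G)$.

For the inclusion, let $\lambda=x+\mathrm iy$ with $x>0$, and let $a,b>0$. The condition $\lambda^2\in D[a^2,b^2]$ reads $|\lambda|^4+a^2b^2\le(a^2+b^2)(x^2-y^2)$. Adding $2ab|\lambda|^2$ gives $(|\lambda|^2+ab)^2\le(a+b)^2x^2-(a-b)^2y^2$. Hence $|\lambda|^2+ab\le(a+b)x$, which means $\lambda\in D[a,b]$.

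\medskip
(ii) The argument is related to dilation analyticity \cite{AC}. Let $\lambda\ne0$ lie outside the right-hand side. By Lemma \ref{lem:schur}, $L_\lambda^\G(1)$ is invertible. Likewise, by continuity and dilation, the operators $L_\lambda^{\G'}(s)$ are invertible on an open sector $U=\{|\arg s|<\pi/2+\delta\}$. Fix $s\in U$.

Choose a smooth partition of unity on $\R^2$ with bounded gradients, as follows. The function $\chi_0$ has compact support. For each interface ray, one function $\chi_j$ is supported in a narrow sector around it. The last function $\chi_*$ vanishes near the interface. Dilate the partition by a factor $M$, so that the commutators in \eqref{comm} are $O(M^{-1})$.

Let $v\in H_0^1(G)$. Estimate $\chi_jv$ by the flat model, $\chi_*v$ by coercivity on $H_0^1(G_1)\oplus H_0^1(G_2)$, and $\chi_0v$ by the invertibility of $L_\lambda^\G(1)$. Summing gives
\[
\|v\|_{H^1}\le C\|L_\lambda^\G(s)v\|_{H^{-1}}+CM^{-1}\|v\|_{H^1}+C\|\chi_0v\|_{L^2}.
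\]
For large $M$ the middle term is absorbed, and the last term is compact. By Peetre's lemma \cite[Ch.~2, Lemma 5.1]{LM}, $L_\lambda^\G(s)$ has closed range and finite-dimensional kernel. Its form is complex symmetric, so the cokernel is finite-dimensional too.

A holomorphic Fredholm family on a connected open set that is invertible at one point is invertible outside a discrete set \cite[Ch.~XI]{GGK}. Here the exceptional subset of $U$ is invariant under $s\mapsto rs$, $r>0$. It is therefore empty, and $\lambda\notin\Sigma(\G)$.

\medskip
(iii) The intervals $J$ and the angular maps below are known from stationary transmission problems with sign-changing coefficients \cite{CS,BCC}. After scaling, $\mu=\rho_i=1$ and $A_i=I$. By (i) and (ii), it suffices to show that $\spec Q_\G(1)=J$.

In polar coordinates the energy is $\iint(|v|^2+|\partial_rv|^2+r^{-2}|\partial_\vartheta v|^2)\,r\,dr\,d\vartheta$. Map $G_2$ onto $G_1$ by the affine change of $\vartheta$ that fixes the interface. This multiplies the first two terms by $\alpha_1/\alpha_2$ and the third by $\alpha_2/\alpha_1$. The Rayleigh quotient of $Q_\G(1)$ thus lies between these two numbers. If $G\ne\R^2$, reflection followed by extension by zero shows also that the wider sector has the smaller minimal energy. Hence $\spec Q_\G(1)\subset J$.

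For the converse, put $y=\ln r$, which leaves the Dirichlet integral unchanged. Let $m=1$ on $G_1$ and $m=-\lambda$ on $G_2$. For $\nu>0$, consider $h=\cos(\nu y)\varphi(\vartheta)$, where $\varphi$ is continuous and $\varphi''=\nu^2\varphi$ in each sector. If $G\ne\R^2$, take $\varphi$ vanishing on $\partial G$. If $G=\R^2$, take $\varphi$ odd or even about the bisector. Then $\nabla\cdot(m\nabla h)=0$ away from the origin for
\[
\lambda=\frac{\tanh(\nu\alpha_2)}{\tanh(\nu\alpha_1)},\qquad\text{respectively}\qquad
\lambda=\Big(\frac{\tanh(\nu\alpha_2/2)}{\tanh(\nu\alpha_1/2)}\Big)^{\pm1}.
\]
As $\nu$ ranges over $(0,\infty)$, these values are dense in $J$.

Let $v_n=\chi_nh$, with $\chi_n=\chi(y/n)$ and real $0\ne\chi\in C_c^\infty(-2,-1)$. Then $\|\nabla v_n\|_{L^2}\ge cn^{1/2}$ and $\|v_n\|_{L^2(G)}\to0$. For $w\in H_0^1(G)$,
\[
\int_Gm\nabla v_n\cdot\nabla\bar w\,dx=\iint m\,\chi_n'\,(h\,\partial_y\bar w-\bar w\,\partial_yh)\,dy\,d\vartheta .
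\]
This is $O(n^{-1/2})\|\nabla w\|_{L^2}$ by the Poincar\'e inequality in $\vartheta$. When $G=\R^2$, first subtract the angular mean of $w$ in the last term. That is allowed because $\int m\varphi\,d\vartheta=0$, as one sees by integrating $(m\varphi')'=\nu^2m\varphi$. So $L_\lambda^\G(1)$ is not invertible, and Lemma \ref{lem:schur} gives $\lambda\in\spec Q_\G(1)$. Since the spectrum is closed, it equals $J$. \qed

\section{Proof of Theorem \ref{thm:power}}\label{app:power}

We may assume $\gl<\infty$. In the first two steps, fix $\lambda\notin\Sigma\cup\{0\}$.

\medskip\noindent\textbf{Step (i): the models.}
Let $\G$ be a tangent model. By Lemma \ref{lem:schur} and compactness, $L_\lambda^\G(s)^{-1}$ is bounded on the arc $|s|=1$, $\re s\ge0$. By dilation, the same bound $C_\G$ holds for all $\re s>0$ in the norm $(|s|\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2)^{1/2}$. By Plancherel's theorem, the frozen space-time operator on $G\times\R$ has an inverse of norm at most $C_\G$ for every $\sigma$. So does its adjoint.

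\medskip\noindent\textbf{Step (ii): localization.}
We claim that each $(x_0,t_0)\in\overline\Omega\times[-\infty,\infty]$ has a neighborhood $U$, independent of $\sigma$, such that
\begin{equation}\label{local}
\|\chi v\|_\sigma\le C_\chi\big(\|L_\lambda v\|_\sigma+\sigma^{-1/2}\|v\|_\sigma\big),\qquad v\in X,
\end{equation}
for all real, bounded, Lipschitz $\chi$ supported in $U$.

If $x_0\notin\Gamma$, choose $U$ away from the interface. Then $\chi v\in X_1^0\oplus X_2^0$, where $L_\lambda$ has a uniformly bounded inverse, and \eqref{local} follows from \eqref{comm}.

If $x_0\in\Gamma$, take the model $\G$ at $x_0$ and at the point of $[0,T]$ closest to $t_0$. Let $\ell$ be the form of $L_\lambda$ in the chart of Assumption \ref{ass:geo}, and let $\ell_\G$ be the frozen form. Their coefficients are uniformly close if $U$ is small, and the coefficient of the time derivative does not depend on $t$. So we can choose $U$ such that
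\[
|(\ell-\ell_\G)(\chi v,w)|\le(2C_\G)^{-1}\|\chi v\|_\sigma\|w\|_\sigma
\]
for all test functions $w$ on $G\times\R$. By Step (i),
\[
\|\chi v\|_\sigma\le2C_\G\sup_{\|w\|_\sigma\le1}|\ell(\chi v,w)|.
\]
Move $\chi$ to $w$ by \eqref{comm}. Since $\chi w$ pulls back to an element of $X$, we obtain \eqref{local}.

Now sum \eqref{local} over a finite smooth partition of unity whose members are constant in $t$ for large $|t|$. For large $\sigma$ this gives $\|v\|_\sigma\le C\|L_\lambda v\|_\sigma$. The same argument applies to the adjoint, so $L_\lambda$ is invertible. By Lemma \ref{lem:schur}, $\|(\lambda-Q)^{-1}\|_\sigma\le C_\lambda$ for $\sigma\ge\sigma_\lambda$. By a Neumann series and a finite covering, $C_\lambda$ and $\sigma_\lambda$ can be chosen uniformly on any compact set disjoint from $\Sigma\cup\{0\}$.

\medskip\noindent\textbf{Step (iii): the powers.}
Choose $M\ge2\sup_\sigma\|Q^{\pm1}\|_\sigma$, and let
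\[
F=\{\lambda:\ M^{-1}\le|\lambda|\le M,\ |p(\lambda)|\le\gl+\eps/2\}.
\]
Outside the annulus, a Neumann series bounds the resolvent of $Q$. The part of the annulus where $|p|\ge\gl+\eps/2$ is compact and disjoint from $\Sigma$, so Step (ii) applies there. Thus the resolvent is uniformly bounded outside $F$ for $\sigma\ge\sigma_\eps$. Fix a system of contours $\mathcal C$ that surrounds $F$ within the open set $\{\lambda\ne0:|p(\lambda)|<\gl+\eps\}$. Then
\[
p(Q)^k=\frac1{2\pi\mathrm i}\int_{\mathcal C}p(\lambda)^k(\lambda-Q)^{-1}\,d\lambda ,
\]
and the estimate follows. \qed

\section{Two auxiliary results}

\begin{lemma}\label{lem:schur}
In the setting of \eqref{schur}, let $\lambda\ne0$. Then $L_\lambda$ is invertible if and only if $Q-\lambda$ is. For $v\in X$ and $\eta=\tr v$,
\[
C^{-1}\|L_\lambda v\|\le\|v-E\eta\|+\|(Q-\lambda)\eta\|\le C\|L_\lambda v\|.
\]
Here $C$ depends only on $\lambda$ and on bounds for $B_i$, their two inverses, the trace maps and right inverses of the trace maps.
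\end{lemma}
\begin{proof}
Let $X^0=X_1^0\oplus X_2^0$, and write $v=v^0+E\eta$ with $v^0\in X^0$. We have $L_\lambda E\eta=\tr^*S_2(Q-\lambda)\eta$, and this functional vanishes on $X^0$. So $L_\lambda$ is block triangular for the decomposition $X=X^0\oplus EZ$. Its diagonal blocks are the isomorphism $B_1\oplus(-\lambda B_2):X^0\to(X^0)^*$ and $S_2(Q-\lambda)$. Both claims follow.
\end{proof}

The second result is the convolution inequality of \cite{LLWZ}.

\begin{lemma}\label{lem:conv}
Let $M,\beta,h\ge0$. If $x_k\le M\beta^k+h\sum_{j=0}^{k-1}\beta^jx_{k-1-j}$ for $0\le k\le K$, then $x_k\le M(\beta+h)^k$ for $0\le k\le K$.
\end{lemma}
\begin{proof}
Use induction and the identity $h\sum_{j=0}^{k-1}\beta^j(\beta+h)^{k-1-j}=(\beta+h)^k-\beta^k$.
\end{proof}

\end{document}
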